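\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\a{\mathfrak{a}} \def\b{\mathfrak{b}} \def\d{\mathfrak{d}}
\def\g{\mathfrak{g}} \def\h{\mathfrak{h}} \def\l{\mathfrak{l}}
\def\m{\mathfrak{m}} \def\n{\mathfrak{n}} \def\p{\mathfrak{p}}
\def\q{\mathfrak{q}} \def\r{\mathfrak{r}} \def\s{\mathfrak{s}}
\def\u{\mathfrak{u}} \def\z{\mathfrak{z}}
\def\O{\mathcal{O}} \def\L{\mathcal{L}} \def\C{\mathbb{C}}
\def\la{\langle} \def\ra{\rangle}
\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int} \DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Span}{Span}

\begin{document}
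\title[Borel subalgebras and regular partitions]
{Borel subalgebras and regular partitions of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yakimov proved that the variety of Lagrangian subalgebras of a real
or complex reductive quadratic Lie algebra, with the Poisson structure of
any Lagrangian splitting, is partitioned into regular Poisson submanifolds
by intersections of group orbits. We give a short proof that uses no
classification. It rests on a rank--nullity count and on textbook facts
about Borel subalgebras. We also prove their regularity criterion for
general homogeneous spaces, with a necessary correction for disconnected
stabilizers, and recover their rank formula for $\g\oplus\g$ by linear
algebra.
\end{abstract}
\maketitle

\section{Introduction}

Many of the Poisson structures met in Lie theory come from Manin triples.
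Let $D$ be a connected Lie group whose Lie algebra $\d$ carries an
invariant nondegenerate symmetric bilinear form, and let $\d=\u+\u'$ be a
decomposition into two Lagrangian subalgebras. These data define a Poisson
structure $\Pi$ on $D/Q$ whenever the Lie algebra $\q$ of the closed
subgroup $Q$ contains $\q^\perp$. They also define one on the variety
$\L(\d)$ of Lagrangian subalgebras of $\d$, as Evens and Lu showed
\cite{EL1}. Write $N(\l)$ and $\n(\l)$ for the normalizers of a subalgebra
$\l$ in $D$ and in $\d$.

Lu and Yakimov \cite{LY} proved two main theorems on the intersections of
$N(\u)$-orbits with $N(\u')$-orbits. The first
\cite[Theorem 2.7, Proposition 2.13]{LY} asserts that in $D/Q$ these
intersections are regular Poisson submanifolds, provided that
\begin{equation}\label{cond}
[\q,\q]\subset\q^\perp .
\end{equation}
The second \cite[Theorem 3.2]{LY} asserts that they are always regular in
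$\L(\d)$ when $\d$ is reductive. The proof of the first computes the
Drinfeld subalgebras of certain Poisson homogeneous spaces. The proof of
the second verifies \eqref{cond} for $\q=\n(\l)$ by determining $\n(\l)$
from Delorme's structure theorem for Lagrangian subalgebras \cite{De}.

In this paper both theorems are derived from the condition
\begin{equation}\label{triv}
Q \text{ acts trivially on } \q/\q^\perp ,
\end{equation}
whose infinitesimal form is \eqref{cond}. In \S\ref{DQ} we find the kernel
of $\Pi$ directly, and regularity under \eqref{triv} follows at once
(Theorem \ref{first}). In \S\ref{Lag} we prove \eqref{triv} for $Q=N(\l)$
and $\d$ reductive, which gives the second theorem exactly as stated in
\cite{LY} (Theorem \ref{second}). There are two steps. Every nilpotent
element of $\q$ is orthogonal to $\q$. Consequently $\q/\q^\perp$ is a
subquotient of $\b/[\b,\b]$ for \emph{every} Borel subalgebra $\b$, and any
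given element of $Q$ acts trivially on one of these spaces. The argument
uses no Poisson Lie groups, no Drinfeld subalgebras, and no description of
$\l$ or $\n(\l)$.

The two conditions differ when $Q$ is disconnected, as $N(\l)$ often is in
the real case. The proof in \cite{LY} passes from $\q$ to $Q$ as though $Q$
were connected. We prove that \eqref{cond} implies regularity of the whole
intersection if $Q$ is connected or $\d$ is reductive, and regularity of
each of its components in all cases. The unrestricted statement is false:
in Example \ref{counter} two components have different ranks.

Sections \ref{DQ} and \ref{Lag} contain the entire proof of the main
theorems. As an application, \S\ref{gg} recovers the explicit rank formula
\cite[Theorem 4.10]{LY} for $\L(\g\oplus\g)$, without the description of
intersections of subalgebras from \cite{LY0} on which it was based.

Several ingredients come from earlier work. The check that $\Pi$ is Poisson
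is that of \cite{EL1,LY}. The subspace $\bar\u_g$ of \S\ref{rank} is, up to
conjugation, the Drinfeld subalgebra of \cite[Proposition 2.5]{LY} taken
modulo $\q^\perp$, and the idea of using its invariance under $Q$ is due to
Lu and Yakimov. Li-Bland and Meinrenken \cite{LM} obtained these Poisson
structures, and a formula for their rank, from Lagrangian splittings of
Courant algebroids. Proposition \ref{rankprop} is an elementary formula of
the same kind. Lu and Mouquin \cite{LMo} extended the first theorem to
factorizable $r$-matrices, taking \eqref{cond} and the connectedness of
stabilizers as hypotheses. Lemma \ref{radical} is a variant of the classical
argument behind Cartan's criterion, and Delorme's analysis also begins with
the nilpotent elements of a radical. The main new point is the proof of
Proposition \ref{key}. We know of no earlier proof of the second theorem
that avoids classifying Lagrangian subalgebras.

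Groups and manifolds are either all real or all complex, and submanifolds
may be immersed. A Poisson manifold is \emph{regular} if its rank is the
same at all of its points. Results of \cite{LY} are quoted from the arXiv
version.

\section{Poisson structures on $D/Q$}\label{DQ}

In this section $D$ is any connected Lie group whose Lie algebra $\d$ has
an invariant nondegenerate symmetric bilinear form $\la\,,\,\ra$. A
subspace $C$ is \emph{coisotropic} if $C^\perp\subset C$ and
\emph{Lagrangian} if $C^\perp=C$. For coisotropic $C$ we put
$\bar C=C/C^\perp$.

\subsection{The bivector field of a Lagrangian splitting}

Fix a \emph{Lagrangian splitting}, that is, a vector space direct sum
$\d=\u+\u'$ of two Lagrangian subalgebras. Let $U$ and $U'$ be the
corresponding connected subgroups. With dual bases $\{x_i\}$ of $\u$ and
$\{\xi_i\}$ of $\u'$, put
\[
R=\tfrac12\sum_i\xi_i\wedge x_i\in\wedge^2\d .
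\]
Contraction with $R$ is the operator $\rho$ on $\d$ that equals $\frac12$
on $\u$ and $-\frac12$ on $\u'$.

Let $Q\subset D$ be a closed subgroup with coisotropic Lie algebra $\q$,
and let $\Pi$ be the image of $R$ under the infinitesimal action of $\d$ on
$D/Q$. At $m=gQ$ the stabilizer is $\q_m=\Ad_g\q$, the tangent space is
$\d/\q_m$, and the cotangent space is $\q_m^\perp$. Write a covector as
$x+\xi\in\q_m^\perp$, with $x\in\u$ and $\xi\in\u'$. Since $x+\xi\in\q_m$,
contraction with $\Pi$ is given by
\begin{equation}\label{sharp}
\Pi^\sharp(x+\xi)=\tfrac12(x-\xi)+\q_m=x+\q_m=-\xi+\q_m .
\end{equation}

For the rest of this section, $\O$ is an orbit of $U$ or of $N(\u)$ in
$D/Q$, and $\O'$ is an orbit of $U'$ or of $N(\u')$.

\begin{lemma}\label{poisson}
The bivector field $\Pi$ is Poisson. The orbits $\O$ and $\O'$ are
transversal, and $\O\cap\O'$ is a Poisson submanifold.
\end{lemma}

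\begin{proof}
Up to a constant factor, the value of the Schouten bracket $[R,R]$ on
$a,b,c\in\d$ is the cyclic sum of $\la[\rho a,\rho b],c\ra$. This sum is
$-\frac14\la[a,b],c\ra$. Indeed, we may take each argument in $\u$ or in
$\u'$. If all three lie in the same summand, both sides vanish, and
otherwise the coefficient is $\frac14(1-1-1)$. For $a,b,c\in\q_m^\perp$ we
have $[a,b]\in\q_m$, so $\la[a,b],c\ra=0$. Hence $[\Pi,\Pi]=0$.

Transversality follows from $\u+\u'=\d$. By \eqref{sharp}, the image of
$\Pi^\sharp$ is tangent to both orbits, hence to their intersection.
\end{proof}

\subsection{The rank of $\Pi$}\label{rank}

For $g\in D$ put
\[
\u_g=\q\cap\Ad_g^{-1}\u,\qquad \u'_g=\q\cap\Ad_g^{-1}\u',
\]
and let $\bar\u_g$ and $\bar\u'_g$ be the images of these spaces in
$\bar\q=\q/\q^\perp$.

\begin{proposition}\label{rankprop}
For every $g\in D$,
\begin{equation}\label{rankformula}
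\Rank\Pi(gQ)=\dim D/Q-\dim\u_g-\dim\u'_g+\dim(\bar\u_g+\bar\u'_g).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sharp}, a covector $x+\xi\in\q_m^\perp$ at $m=gQ$ is killed by
$\Pi^\sharp$ exactly when $x$ and $\xi$ lie in $\q_m$. So $\Ad_g^{-1}$
identifies $\ker\Pi^\sharp$ with $(\u_g\oplus\u'_g)\cap\q^\perp$. This is
the kernel of the surjection $\u_g\oplus\u'_g\to\bar\u_g+\bar\u'_g$.
\end{proof}

\subsection{The first main theorem}

\begin{theorem}\label{first}
Let $Q$ be a closed subgroup of $D$ with coisotropic Lie algebra $\q$.

1) If $Q$ acts trivially on $\bar\q$, then $\O\cap\O'$ is a regular Poisson
submanifold of $(D/Q,\Pi)$. This applies when $[\q,\q]\subset\q^\perp$ and
$Q$ is connected.

2) If $[\q,\q]\subset\q^\perp$ and $Q$ is arbitrary, then every connected
component of $\O\cap\O'$ is a regular Poisson submanifold.
\end{theorem}

\begin{proof}
1) For $k\in N(\u)$ and $b\in Q$ we have $\u_{kgb}=\Ad_b^{-1}\u_g$. As $b$
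acts trivially on $\bar\q$, both the number $\dim\u_g$ and the subspace
$\bar\u_g$ depend only on the $N(\u)$-orbit of $gQ$. Likewise $\dim\u'_g$
and $\bar\u'_g$ depend only on its $N(\u')$-orbit. Thus \eqref{rankformula}
is constant on $\O\cap\O'$. The condition $[\q,\q]\subset\q^\perp$ says
that $\q$ acts by zero on $\bar\q$, so it makes the identity component
$Q^\circ$ act trivially.

2) A path in $\O\cap\O'$ starting at $gQ$ can be written both as $k(t)gQ$
and as $k'(t)gQ$, where $k$ and $k'$ are paths in $N(\u)$ and $N(\u')$
starting at the identity. By continuity $k(t)gQ^\circ=k'(t)gQ^\circ$. Now
apply 1) to $D/Q^\circ$, where the rank is given by the same expression
\eqref{rankformula}.
\end{proof}

The following example, which is not used later, shows that 2) cannot be
strengthened to regularity of $\O\cap\O'$.

\begin{example}\label{counter}
Let $G$ be the group of maps $v\mapsto tv+v_0$ of the plane, with $t>0$ in
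the real case and $t\ne0$ in the complex case. Let $P$ be the subgroup of
translations and $H$ the subgroup with $t\in2^{\mathbb Z}$. The Lie algebra
$\g$ has a basis $h,z,w$ with $[h,z]=z$, $[h,w]=w$, $[z,w]=0$, and
$\p=\Span(z,w)$ is the Lie algebra of $P$ and of $H$. In $\g\ltimes\g^*$,
with the form given by the natural pairing,
\[
\s=\Span(h^*,\;z+w^*,\;w-z^*)
\]
is a Lagrangian complement of $\g$. It is a subalgebra, since $h^*$ is
central and $[z+w^*,w-z^*]=-2h^*$. Take
\[
D=(G\ltimes\g^*)\times(G\ltimes\g^*),\qquad
\u=\g\oplus\s,\qquad \u'=\s\oplus\g,
\]
with the sum of the two forms, and let $Q$ be the preimage of the diagonal
subgroup $H_{\rm diag}\subset G\times G$. Then
$\q=\p_{\rm diag}+(\g^*\oplus\g^*)$ is coisotropic. As $\p$ is abelian,
$\la[\q,\q],\q\ra=0$, so \eqref{cond} holds.

The action on $D/Q=(G\times G)/H_{\rm diag}$ factors through $G\times G$.
The images of $U$, $U'$ and $R$ are $G\times P$, $P\times G$ and
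$z_1\wedge w_1-z_2\wedge w_2$, where subscripts indicate the factor. Modulo
$\p_{\rm diag}$ we have $z_2=-z_1$ and $w_2=-w_1$, so $\Pi$ vanishes at the
base point. If $\gamma$ is the dilation by $2$, the point
\[
(\gamma,1)H_{\rm diag}=(1,\gamma^{-1})H_{\rm diag}
\]
lies in both the $U$-orbit and the $U'$-orbit of the base point. Translated
back by $(\gamma,1)^{-1}$, the value of $\Pi$ there is
$\frac14z_1\wedge w_1-z_2\wedge w_2=-\frac34z_1\wedge w_1$. It has rank $2$.
\end{example}

\section{Lagrangian subalgebras of a reductive Lie algebra}\label{Lag}

\subsection{The variety $\L(\d)$}

The group $D$ acts on the variety $\L(\d)$ of Lagrangian subalgebras of
$\d$, and we again write $\Pi$ for the bivector field induced by $R$. The
orbit of $\l$ is $D/N(\l)$. Since $\l=\l^\perp$, an element $x$ normalizes
$\l$ if and only if $\la[x,\l],\l\ra=\la x,[\l,\l]\ra$ is zero. Thus
\begin{equation}\label{perp}
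\n(\l)^\perp=[\l,\l].
\end{equation}
In particular $\n(\l)$ is coisotropic, and \S\ref{DQ} applies to each
$D$-orbit in $\L(\d)$.

\subsection{The second main theorem}

\begin{theorem}\label{second}
Let $D$ be a connected real or complex Lie group whose Lie algebra $\d$ is
reductive, with any invariant nondegenerate symmetric bilinear form. For
every Lagrangian splitting $\d=\u+\u'$, each nonempty intersection of an
$N(\u)$-orbit and an $N(\u')$-orbit in $\L(\d)$ is a regular Poisson
submanifold for $\Pi$.
\end{theorem}

Such an intersection lies in a single $D$-orbit. So the theorem follows
from part 1) of Theorem \ref{first} and the next proposition, which
contains \cite[Proposition 3.3]{LY}.

\begin{proposition}\label{key}
If $\d$ is reductive and $\l\in\L(\d)$, then $N(\l)$ acts trivially on
$\n(\l)/\n(\l)^\perp$. Consequently
$[\n(\l),\n(\l)]=[\l,\l]=\n(\l)^\perp$.
\end{proposition}

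The second assertion follows from the first by differentiation and
\eqref{perp}. For the first we may assume that $\d$ is complex. Indeed,
normalizer subalgebras and orthogonal complements commute with
complexification, and since $D$ is connected, each $\Ad_g$ extends to an
element of the adjoint group $\Int(\d_\C)$.

So let $\d$ be complex reductive. Call $x$ \emph{nilpotent} if
$x\in[\d,\d]$ and $\ad x$ is nilpotent. We use three standard facts.
\begin{itemize}
\item[(B1)] Every solvable subalgebra of $\d$ lies in a Borel subalgebra,
that is, in the sum $\b$ of a Cartan subalgebra and the root spaces of a
positive system \cite[\S16]{H}.
\item[(B2)] The nilpotent elements of $\b$ form the subspace
$[\b,\b]=\b^\perp$.
\item[(B3)] Every $g\in\Int(\d)$ lies in a Borel subgroup
\cite[Theorem 11.10]{B}. Hence $g$ preserves some $\b$ and acts trivially
on $\b/[\b,\b]$.
\end{itemize}
Fact (B2) is read off from the root decomposition. It holds for any
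invariant nondegenerate form, because two weight spaces are orthogonal
unless their weights add up to zero.

In the next two lemmas $\q$ is any coisotropic subalgebra of $\d$, and
$\a^{(2)}=[[\a,\a],[\a,\a]]$.

\begin{lemma}\label{radical}
If $\a\subset\q$ is a subalgebra with $\a^{(2)}\subset\q^\perp$, then every
nilpotent element $x\in\a$ is orthogonal to $\a$.
\end{lemma}

\begin{proof}
Let $\r$ be the solvable radical of $\a$. The semisimple algebra $\a/\r$
equals its derived algebra, so $\a=\a^{(2)}+\r$. We have $x\perp\a^{(2)}$
because $x\in\q$. The subalgebra $\C x+\r$ is solvable, so it lies in a
Borel subalgebra $\b$. Then $x\in\b^\perp$ by (B2), and therefore
$x\perp\r$.
\end{proof}

\begin{lemma}\label{borel}
If all nilpotent elements of $\q$ lie in $\q^\perp$, then every
$g\in\Int(\d)$ that preserves $\q$ acts trivially on $\q/\q^\perp$.
\end{lemma}

\begin{proof}
Choose $\b$ for $g$ as in (B3). By (B2) and the hypothesis,
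$\b^\perp\cap\q\subset\q^\perp$. Taking orthogonal complements gives
$\q\subset\b+\q^\perp$, so $\q=(\b\cap\q)+\q^\perp$. For $y\in\b\cap\q$ we
have $gy-y\in\b^\perp\cap\q\subset\q^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $\q=\n(\l)$. For each $y\in\q$, the space $\a_y=\l+\C y$ is a
subalgebra of $\q$ with $[\a_y,\a_y]\subset\l$. By \eqref{perp},
$\a_y^{(2)}\subset[\l,\l]=\q^\perp$, so Lemma \ref{radical} applies to
$\a_y$.

Let $x\in\q$ be nilpotent. Applying the lemma to $\a_x$ gives $x\perp\l$,
that is, $x\in\l$. Thus $x\in\a_y$ for every $y\in\q$, and applying the
lemma again gives $x\perp y$. Hence $x\in\q^\perp$, and Lemma \ref{borel}
finishes the proof.
\end{proof}

The same lemmas remove the connectedness hypothesis from Theorem
\ref{first} in the reductive case.

\begin{corollary}
Let $\d$ be real or complex reductive, and let $Q\subset D$ be any closed
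subgroup with $[\q,\q]\subset\q^\perp\subset\q$. Then all the intersections
$\O\cap\O'$ in $D/Q$ are regular Poisson submanifolds.
\end{corollary}

\begin{proof}
After complexifying, Lemma \ref{radical} with $\a=\q$ and Lemma \ref{borel}
show that $Q$ acts trivially on $\bar\q$. Apply Theorem \ref{first}.
\end{proof}

\section{The rank of $\Pi$ on $\L(\g\oplus\g)$}\label{gg}

\subsection{A corank formula}

We need a standard fact on coisotropic reduction.

\begin{lemma}\label{red}
Let $C,C_1,C_2$ be coisotropic subspaces, and $L$ a Lagrangian subspace, of
a vector space $F$ with a nondegenerate symmetric bilinear form.

1) The image of $L\cap C$ in $\bar C$ is Lagrangian.

2) The image of $C_1\cap C_2$ in $\bar C_1\oplus\bar C_2$ has half the
dimension of that space.
\end{lemma}

\begin{proof}
We have $(L\cap C+C^\perp)^\perp=(L+C^\perp)\cap C=L\cap C+C^\perp$, which
is 1). For 2), apply 1) to $C_1\oplus C_2$ and the diagonal in $F\oplus F$,
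with the sign of the form reversed on the second summand.
\end{proof}

In the setting of \S\ref{DQ}, let $m=gQ$. By Lemma \ref{red}, both
$\bar\u_g$ and $\bar\u'_g$ have dimension
$\frac12\dim\bar\q=\dim\u-\dim D/Q$. So \eqref{rankformula} becomes
\[
\Rank\Pi(m)=\dim Um+\dim U'm-\dim D/Q-\dim(\bar\u_g\cap\bar\u'_g).
\]
By transversality, the corank of $\Pi$ at $m$ in $N(\u)m\cap N(\u')m$ is
therefore
\begin{equation}\label{corank}
\dim(\bar\u_g\cap\bar\u'_g)+c(\u,g)+c(\u',g),
\end{equation}
where $c(\u,g)=\dim N(\u)m-\dim Um$. This number is the codimension of the
image of $\n(\u)\cap\Ad_g\q$ in $\n(\u)/\u$, and it depends only on the
double coset $N(\u)gQ$.

\subsection{Splittings and orbits for $\g\oplus\g$}

Let $\g$ be complex semisimple with adjoint group $G$, and let
$D=G\times G$. Fix an invariant form on $\g$ that is negative definite on a
compact real form, and give $\d=\g\oplus\g$ the difference of its two
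copies. Fix a Cartan subalgebra $\h$ and simple roots, let $W$ be the Weyl
group, and let $H_\alpha\in\h$ be dual to the root $\alpha$.

A set $S$ of simple roots determines a Levi subgroup $M_S$ with Lie algebra
$\m_S$, and parabolic subalgebras $\m_S+\n_S^\pm$. Let $\z_S$ be the center
of $\m_S$, and put $\h_S=\h\cap[\m_S,\m_S]$. The form is nondegenerate on
$\z_S$, with orthogonal complement $\h_S$ in $\h$. An isometry $d\colon S\to T$
between sets of simple roots gives an isometric isomorphism
$\theta_d\colon[\m_S,\m_S]\to[\m_T,\m_T]$ with
$\theta_dH_\alpha=H_{d\alpha}$. For a Lagrangian subspace
$V\subset\z_S\oplus\z_T$ and any two signs, put
\begin{align*}
\l^{\pm\pm}_{S,T,d,V}&=V+\operatorname{graph}\theta_d
 +(\n_S^\pm\oplus\n_T^\pm),\\
\r^{\pm\pm}_{S,T,d}&=(\z_S\oplus\z_T)+\operatorname{graph}\theta_d
 +(\n_S^\pm\oplus\n_T^\pm).
\end{align*}
Dropping indices, $\l$ is Lagrangian,
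$\r^\perp=[\r,\r]=\operatorname{graph}\theta_d+(\n_S^\pm\oplus\n_T^\pm)$,
and $\bar\r=\z_S\oplus\z_T$. Moreover $\n(\l)=\r$, as found in \cite{EL2}.
Indeed, $[\r,\r]\subset\l$ gives $\r\subset\n(\l)$, and then Proposition
\ref{key} gives $\r^\perp=[\r,\r]\subset\n(\l)^\perp$.

Consider
\[
\l_0=\l^{++}_{S,T,d,V},\qquad
\l_1=\l^{+-}_{S_1,T_1,d_1,V_1},\qquad
\l_2=\l^{-+}_{S_2,T_2,d_2,V_2},
\]
with normalizers $\r_0,\r_1,\r_2$. Assume that $\d=\l_1+\l_2$, and let
$\Pi$ be defined by this splitting. For $i=1,2$, let $\O_i$ be the
$N(\l_i)$-orbit of $\Ad_{g_i}\l_0$, where
\begin{equation}\label{rep}
g_i\in\dot\omega_i\,(M_{A_i}\times M_{dA_i}),\qquad
\omega_i'A_i=B_i,\qquad \omega_i''dA_i=d_iB_i
\end{equation}
for some $A_i\subset S$, $B_i\subset S_i$ and
$\omega_i=(\omega_i',\omega_i'')\in W\times W$ with representative
$\dot\omega_i$.

This includes the setting of \cite[Theorem 4.10]{LY}. In the notation used
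there, $\omega_1=(v_1,v_2)$, $A_1=d^{-1}T(v_1,v_2)$, $B_1=S_1(v_1,v_2)$, and
$\omega_2=(w_1,w_2)$, $A_2=S(w_1,w_2)$, $B_2=S_2(w_1,w_2)$. It is known that
every splitting is conjugate to one of this form \cite{De}, and that all
orbits have such representatives \cite{LY0,LY}. Neither fact enters the
proof below.

\subsection{The rank formula}

Put $F_i=\z_{B_i}\oplus\z_{d_iB_i}$ and
\[
X_i=(\z_{A_i}\oplus\z_{dA_i})\cap\r_0,\qquad
Y_i=F_i\cap\r_i,\qquad Z_i=F_i\cap\l_i .
\]
Let $p\colon\h\oplus\h\to\z_S\oplus\z_T$ be the orthogonal projection, and
put $\widetilde V_i=p(X_i\cap\omega_i^{-1}Z_i)$.

\begin{theorem}\label{explicit}
The corank of $\Pi$ in $\O_1\cap\O_2$ is
\[
\dim(\widetilde V_1\cap\widetilde V_2)+\sum_{i=1}^2
\bigl(\dim\z_{S_i}-\dim(Y_i\cap\omega_iX_i)+\dim(Z_i\cap\omega_iX_i)\bigr).
\]
\end{theorem}

\begin{proof}
We use \eqref{corank} with $Q=N(\l_0)$, $\u=\l_1$ and $\u'=\l_2$. By
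Proposition \ref{key} and the proof of Theorem \ref{first}, the subspace
$(\bar\l_i)_g\subset\bar\r_0$ and the number $c(\l_i,g)$ may be computed at
$g=g_i$.

Fix $i$. The space $Y_i$ is the sum of $\z_{S_i}\oplus\z_{T_i}$ and the
graph of $\theta_{d_i}$ over $\z_{B_i}\cap\h_{S_i}$. This graph is the
orthogonal complement of $Y_i$ in the nondegenerate space $F_i$, and it
lies in $\r_i^\perp$. So $Y_i$ is coisotropic in $F_i$, with reduction
$\bar\r_i$. By \eqref{rep}, $\Ad_{g_i}$ agrees with $\omega_i$ on
$\z_{A_i}\oplus\z_{dA_i}$ and maps this space onto $F_i$. The same argument
therefore shows that $\omega_iX_i\subset\Ad_{g_i}\r_0$ is coisotropic in
$F_i$, with reduction $\bar\r_0$.

Apply part 2) of Lemma \ref{red} once in $F_i$ and once in $\d$. The two
spaces
\[
Y_i\cap\omega_iX_i\;\subset\;\r_i\cap\Ad_{g_i}\r_0
\]
have images of equal dimension in $\bar\r_i\oplus\bar\r_0$, so these images
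coincide. Projecting to $\r_i/\l_i$, which has dimension $\dim\z_{S_i}$, we
get
\[
c(\l_i,g_i)=\dim\z_{S_i}-\dim(Y_i\cap\omega_iX_i)+\dim(Z_i\cap\omega_iX_i).
\]
Taking the elements whose first component lies in $\l_i/\r_i^\perp$ and
projecting them to $\bar\r_0$, we get $(\bar\l_i)_{g_i}=\widetilde V_i$.
\end{proof}

\begin{remark}
To obtain the formula as written in \cite{LY}, put
$\widetilde X=X_2\cap p^{-1}(\widetilde V_1)$. The map $p$ sends
$X_2\cap\omega_2^{-1}Z_2$ onto $\widetilde V_2$, which is Lagrangian in
$\z_S\oplus\z_T$. The preimage of $\widetilde V_1\cap\widetilde V_2$ under
this map is $\widetilde X\cap\omega_2^{-1}Z_2$. Hence
\[
\dim(\widetilde V_1\cap\widetilde V_2)+\dim(Z_2\cap\omega_2X_2)
=\dim\z_S+\dim(Z_2\cap\omega_2\widetilde X).
\]
Substituting this into Theorem \ref{explicit} gives
\cite[Theorem 4.10]{LY}.
\end{remark}

\end{document}
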